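# Short proofs for entropy on regular trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Salama proved that the limit defining the entropy of a tree shift is an infimum. They also proved that the entropy of the golden mean shift on the $k$-tree increases strictly with $k$ and, using computer algebra, that its strip approximations increase strictly when $2\le k\le 8$. We give short self-contained proofs of all three theorems. The first follows from a single cut of the tree, the second from two elementary bounds, and the third from one application of Hölder's inequality. The last proof works for every $k\ge2$, which confirms their conjecture.

## 1. Statements and previous work

Fix an integer $k\ge2$. The $k$-tree is the set of finite words on $\{0,\dots,k-1\}$, where the children of $w$ are $w0,\dots,w(k-1)$. Let $\Delta_n$ be the set of words of length at most $n$, so that
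$$|\Delta_n|=\frac{k^{n+1}-1}{k-1},\qquad \Delta_{-1}=\emptyset .$$
A *labeled tree* is a map $\tau$ from the $k$-tree to an alphabet of $d$ symbols. Its *$n$-blocks* are the labelings $w\mapsto\tau(xw)$ of $\Delta_n$, as $x$ ranges over the tree.

Let $Z$ be any nonempty set of labeled trees, for example a single labeled tree or a tree shift. Write $p(n)$ for the number of distinct $n$-blocks of members of $Z$.

**Theorem A.** *The entropy $h(Z)=\lim_{n}\log p(n)/|\Delta_n|$ exists, and*
$$h(Z)=\inf_n\frac{\log p(n)}{|\Delta_n|}.$$

The *golden mean shift* consists of the $\{0,1\}$-labelings with no two adjacent $1$'s. Write $h^{(k)}$ for its entropy.

**Theorem B.** *For every $k\ge2$,*
$$\frac{k}{k+1}\log2\ \le\ h^{(k)}\ <\ \frac{k+1}{k+2}\log 2 .$$
*In particular, $h^{(k)}$ increases strictly with $k$ and tends to $\log2$.*

To each vertex of the ray $\epsilon,0,00,\dots$ associate a *cell*. It consists of that vertex and the copies of $\Delta_{n-1}$ rooted at its $k-1$ children off the ray, so it has $k^n$ vertices. For $n\ge0$, the *strip entropy* is
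$$h_n^{(k)}=\lim_{m\to\infty}\frac{1}{mk^n}\log\#\{\text{golden mean labelings of the first $m$ cells}\}.$$

**Theorem C.** *For every $k\ge2$ we have $h_0^{(k)}<h_1^{(k)}<h_2^{(k)}<\cdots$, and*
$$0<h^{(k)}-h^{(k)}_n\le k^{-n}h^{(k)} .$$

### Previous proofs

Theorem A is the leading result of Petersen and Salama [1, Theorem 2.1]. Their proof has two stages. Existence of the limit comes from [2, Theorem 2.1], which uses an iterated tiling by overlapping subtrees, division with remainder, and an $\varepsilon$-argument. A second iterated tiling, by disjoint subtrees, then identifies the limit with the infimum. Ban, Chang, Wu and Wu [3, Section 3] treat more general Cayley trees, also working with iterated tilings.

The strict increase in Theorem B is [1, Theorem 3.7], and the limit $\log 2$ is in [2]. The proof in [1] derives an infinite series for $h^{(k)}$, bounds its tail using an interval map, and compares the resulting bounds for $k\ge6$. Smaller $k$ are checked numerically, using strip monotonicity. Ban and Wu [4] later proved monotonicity in $k$ for general interaction matrices, through large deviation estimates and an infinite optimization problem.

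The strict increase in Theorem C is [1, Theorem 4.1] for $2\le k\le8$, and is conjectured there for all $k\ge2$. Each $k$ is handled separately, by computer algebra when $k\ge4$, with polynomials of degree up to $168$. Convergence is [1, Theorem 3.1], and Ban, Lai and Tsai [5] extended it to other trees. I know of no earlier proof of the conjecture.

### What is new

- The proof of Theorem A obtains existence and the infimum formula together. It needs no iterated tiling, no remainder term and no prior existence theorem.
- The interlacing bounds in Theorem B replace the series, the interval map and the numerical estimates.
- The proof of Theorem C replaces the computer algebra by one inequality, valid for all $k$.

Section 5 is a supplement giving a short proof of monotonicity in $k$ for general transition matrices. Theorems A–C do not depend on it.

We use no result from [1]–[5]. Besides Hölder's inequality, we need only the Perron–Frobenius theorem: an irreducible nonnegative matrix has strictly positive left and right eigenvectors for its spectral radius.

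## 2. Proof of Theorem A

Cut $\Delta_{m+n+1}$ just below level $m$. This leaves $\Delta_m$ and $k^{m+1}$ copies of $\Delta_n$. A block is determined by its restrictions to these pieces, and each restriction is again a block. Hence
$$\log p(m+n+1)\le\log p(m)+k^{m+1}\log p(n).\tag{1}$$

Put $H=\limsup_m \log p(m)/|\Delta_m|$, which lies in $[0,\log d]$. Fix $n$, divide (1) by $k^{m+1}$, and take the upper limit as $m\to\infty$. Since $|\Delta_m|\sim k^{m+1}/(k-1)$, we get
$$\frac{k^{n+1}}{k-1}\,H\le\frac{1}{k-1}\,H+\log p(n).$$
This says that $|\Delta_n|\,H\le\log p(n)$. So every term of the sequence $\log p(n)/|\Delta_n|$ is at least its upper limit $H$. The sequence therefore converges to $H$, and $H$ is its infimum. $\qquad\blacksquare$

**Remarks.** Inequality (1) appears in [3], and an overlapping version appears in [2]. The point is that it need not be iterated. The bottom $n+1$ levels already hold a positive proportion of all vertices, so a single cut still carries information in the limit.

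The same proof gives the measure-theoretic version [1, Remark 2.3]. For a shift-invariant probability measure, replace $\log p(n)$ by the Shannon entropy of the labeling of $\Delta_n$. Then (1) holds by subadditivity and invariance.

## 3. Proof of Theorem B

Every labeling of $\Delta_n$ without adjacent $1$'s extends by zeros to the whole tree, so $p(n)$ counts all such labelings.

**Lower bound.** We use the standard bipartite bound. Label levels $n,n-2,n-4,\dots$ freely and put $0$ elsewhere. Each level is $k$ times as large as the one above it, so at least a fraction $k/(k+1)$ of the vertices are free. Thus $h^{(k)}\ge\frac{k}{k+1}\log2$.

**Upper bound.** We use Theorem A, together with $\log(1+t)\le t$ and $\log 2>2/3$.

Let $k\ge3$. Then $p(1)=2^k+1$, and $(k+2)2^{-k}\le 5/8<\log2$. Hence
$$h^{(k)}\le\frac{\log(2^k+1)}{k+1}\le\frac{k\log 2+2^{-k}}{k+1}<\frac{k+\frac1{k+2}}{k+1}\log2=\frac{k+1}{k+2}\log2 .$$

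Let $k=2$. Splitting according to the label of the root gives $p(n+1)=p(n)^2+p(n-1)^4$, so $p(0),\dots,p(3)$ are $2,5,41,2306$. Since $2306<2^{11}(1+\frac16)$ and $\frac16<\frac14\log2$,
$$h^{(2)}\le\frac{\log 2306}{15}<\frac{11+\frac14}{15}\log2=\frac34\log2 .$$

The upper bound for $k$ equals the lower bound for $k+1$, so $h^{(k)}<h^{(k+1)}$. $\qquad\blacksquare$

## 4. Proof of Theorem C

Let $M=\begin{pmatrix}1&1\\1&0\end{pmatrix}$, indexed by $\{0,1\}$. A vertex labeled $a$ may have a child labeled $b$ exactly when $M_{ab}=1$. Powers, products and inequalities of vectors are taken coordinatewise, and $\mathbf 1$ is the all-ones vector.

**The transfer matrix.** Let $y_n(a)$ be the number of admissible labelings of a copy of $\Delta_{n-1}$ hanging from a vertex labeled $a$. Splitting according to the label at the root of the copy gives
$$y_0=\mathbf 1,\qquad y_{n+1}=M\,y_n^{\,k}.\tag{2}$$

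A cell whose ray vertex has label $a$ can be completed in $y_n(a)^{k-1}$ ways. Put $D_n=\operatorname{diag}(y_n^{\,k-1})$. The first $m$ cells then have $\mathbf 1^{\mathsf T}(D_nM)^{m-1}D_n\mathbf 1$ admissible labelings. Therefore
$$h_n^{(k)}=k^{-n}\log\rho_n ,$$
where $\rho_n$ is the spectral radius of $D_nM$. (This is the transfer matrix of [1], where $\rho_n$ is called $\lambda_{n-1}$.) We must show that $\rho_n^k<\rho_{n+1}$.

**Monotonicity.** The matrix $MD_n$ is irreducible and similar to $D_nM$, so there is a positive vector $v$ with $MD_nv=\rho_nv$. For each $a$, Hölder's inequality gives
$$\rho_n^k\,v(a)^k=\Big(\sum_bM_{ab}\,y_n(b)^{k-1}v(b)\Big)^{k}\le\Big(\sum_bM_{ab}\,y_n(b)^k\Big)^{k-1}\sum_bM_{ab}\,v(b)^k .\tag{3}$$
By (2), this says
$$\rho_n^k\,v^k\le D_{n+1}M\,v^k .$$
Multiply on the left by a positive left eigenvector of $D_{n+1}M$. We obtain $\rho_n^k\le\rho_{n+1}$, with equality only if (3) is an equality for every $a$.

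**Strictness.** Suppose (3) is an equality for $a=0$. Since $M_{00}=M_{01}=1$, the equality case of Hölder's inequality makes $v$ proportional to $y_n$. Then
$$y_{n+1}=MD_ny_n=\rho_ny_n .$$
By (2), the positive rational number $r=y_n(1)/y_n(0)$ therefore satisfies $r=1/(1+r^k)$, that is,
$$r^{k+1}+r-1=0 .$$
By the rational root test $r=1$, which is not a root. Hence $\rho_n^k<\rho_{n+1}$.

**Convergence.** For $n\ge1$ we have $y_n(1)\le y_n(0)=p(n-1)$. The spectral radius of a nonnegative matrix lies between any diagonal entry and the largest row sum, so
$$p(n-1)^{k-1}\le\rho_n\le2\,p(n-1)^{k-1}.$$
Since $(k-1)|\Delta_{n-1}|=k^n-1$, it follows that $h_n^{(k)}\to h^{(k)}$. Strict increase then gives $h_n^{(k)}<h^{(k)}$. The left inequality and Theorem A give $h_n^{(k)}\ge(1-k^{-n})h^{(k)}$, which also holds trivially for $n=0$. $\qquad\blacksquare$

**Remarks.** The entropy $h^{(1)}$ of the ordinary golden mean shift equals $h_0^{(2)}$. So $h^{(1)}<h^{(2)}$, and the strict increase in Theorem B starts at $k=1$.

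The proof of $\rho_n^k\le\rho_{n+1}$ applies verbatim to every irreducible $0$–$1$ matrix $M$.

## 5. Supplement: other transition matrices

Let $M$ be a $d\times d$ matrix of zeros and ones with no zero row or column. Let $h^{(k)}(M)$ be the entropy of the set of labelings of the $k$-tree in which every parent–child pair of labels $(a,b)$ has $M_{ab}=1$.

**Proposition D.** *The sequence $h^{(k)}(M)$, $k\ge2$, is nondecreasing. It is strictly increasing if $M$ is primitive and its row sums are not all equal.*

The first assertion is due to Ban and Wu [4]. The second answers [2, Question 8(1)] for primitive matrices, and gives another proof of the strict increase in Theorem B. The condition on row sums is necessary: if they all equal $s$, then $h^{(k)}(M)=\log s$ for every $k$.

*Proof.* Define $y_n$ by (2), and write $\|\cdot\|$ for the maximum norm. Since $p(n)=\sum_ay_n(a)^k$,
$$k^{-n}\log\|y_n\|\longrightarrow \frac{h^{(k)}(M)}{k-1}.\tag{4}$$

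Fix an integer $\ell>k$, and put $\theta=k/\ell$. For positive vectors $u$, put $F(u)=Mu^\ell$. We have $\|u\|^\ell\le\|F(u)\|\le d\|u\|^\ell$. So the usual escape rate under iteration,
$$G(u)=\lim_{j\to\infty}\ell^{-j}\log\|F^{j}(u)\| ,$$
exists, and $G(u)-\log\|u\|$ is bounded. The function $G$ is monotone, and
$$G(cu)=G(u)+\log c,\qquad G(F(u))=\ell\,G(u),\qquad G(\mathbf 1)=\frac{h^{(\ell)}(M)}{\ell-1}.$$
The last identity is (4) for the $\ell$-tree.

Each coordinate of $F^j$ is a polynomial with nonnegative coefficients. Hölder's inequality therefore gives
$$F^j(u^\theta w^{1-\theta})\le F^j(u)^\theta F^j(w)^{1-\theta},\tag{5}$$
and hence
$$G(u^\theta w^{1-\theta})\le\theta\, G(u)+(1-\theta)\,G(w).\tag{6}$$
Now $y_{n+1}=F(y_n^\theta)$. Taking $u=y_n$ and $w=\mathbf 1$ in (6) gives
$$G(y_{n+1})\le k\,G(y_n)+(\ell-k)\,G(\mathbf 1).$$
Thus the sequence
$$t_n=k^{-n}\big[(k-1)G(y_n)+(\ell-k)G(\mathbf 1)\big]$$
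is nonincreasing. Its first term is $t_0=h^{(\ell)}(M)$, and by (4) its limit is $h^{(k)}(M)$. This proves the first assertion.

For the second, choose $j\ge1$ with $M^j>0$. Then every coordinate of $F^j(u)$ contains the monomial $u(b)^{\ell^j}$ for every $b$. Take $w=\mathbf 1$ and $u=y_1$, the vector of row sums. Since $u$ is not constant, these monomials do not all have the same value, so (5) is strict in every coordinate. It therefore remains true with a factor $c\in(0,1)$ on the right. Applying $G$ and then (6), we get
$$G(y_1^\theta)\le \ell^{-j}\log c+\theta\, G(y_1)+(1-\theta)\,G(\mathbf 1).$$
Hence $t_2<t_1$, and $h^{(k)}(M)<h^{(\ell)}(M)$. $\qquad\blacksquare$

**Further credit.** The use of Hölder's inequality in (3) is the standard device behind Kingman's theorem on the log-convexity of the spectral radius [6]. Petersen and Salama combine a Perron vector with Jensen's inequality in [2, Theorem 3.3], to compare tree entropy with one-dimensional entropy. Passing from a strict inequality at one finite depth to a strict inequality of entropies, as at the end of Section 5, also occurs in [7, Theorem 2.2].
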